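\documentclass[10pt]{article}
\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}

\def\del{\partial}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\Len{\mathcal{L}}
\def\wto{\rightharpoonup}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Per{\operatorname{Per}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal absorbing walls: non-attainment and exact relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We look for the planar wall that minimizes the acoustic energy in a
Helmholtz problem with a complex Robin condition. Under a uniform cone
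condition and at one frequency, Magoul\`es, Nguyen, Omnes and
Rozanova-Pierrat proved that the infimum is realized once the length measure
of the wall is replaced by a larger measure. They left open whether it is a
minimum. We show that in general it is not. We then remove all uniform
regularity assumptions and determine the limits of walls of bounded length.
A limit is a rectifiable domain together with a measure which describes
absorbing surface hidden behind narrow necks. It does not depend on the
frequency, the material or the sources, and every such pair occurs. This gives
an exact relaxation of the design problem, with a minimizer, on any band of
frequencies. Neither the necks nor the control of the length can be omitted.
\end{abstract}

\section{Introduction}

An irregular wall can absorb sound better than a flat one made of the same
material~\cite{FAFS}. It is natural to ask whether a best wall exists and, if
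not, what the walls of a minimizing sequence turn into. For applications the
answer should cover a band of frequencies.

The existence problem was studied by Magoul\`es, Nguyen, Omnes and
Rozanova-Pierrat~\cite{MNOR}. They model the wall $\Gamma$ by the condition
$\del_nu+\alpha u=h$ with $\re\alpha>0>\im\alpha$. Their class $U_{ad}$
consists of planar domains of fixed area with a uniform $\eps$-cone property
and a uniform bound $\lambda(\Gamma\cap B(x,t))\le\hat c\,t$, where $\lambda$
is the length measure. Their main result \cite[Theorem~2]{MNOR} says that the
infimum of the energy is the energy of a domain in $U_{ad}$, computed with some
measure $\mu^*\ge\lambda$ in place of $\lambda$. Whether one can take
$\mu^*=\lambda$ is left open. Hinz, Rozanova-Pierrat and
Teplyaev~\cite{HRT1,HRT2} obtained minima in classes of uniform domains with
possibly fractal boundaries. There the boundary measure is itself a design
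variable, and the domains and the measures still satisfy uniform regularity
conditions. The distribution of material on a fixed boundary is optimized over
a band of frequencies in~\cite{MMR}.

For real coefficients, Dancer and Daners~\cite{DD} showed that perturbing the
domain can change a Robin condition. Bucur, Giacomini and Trebeschi treated
Robin problems with measure coefficients on varying Lipschitz
domains~\cite{BGT1}, and the stability of the usual Robin problem on nonsmooth
planar domains whose perimeters converge~\cite{BGT2}. Free discontinuity
methods give optimal shapes for Robin energies and eigenvalues~\cite{BG,CG};
see also the discussion of the closure of Robin problems in~\cite{BCS}. Limit
coefficients that depend nonlinearly on a parameter are known in particular
periodic geometries, such as rooms and passages~\cite{CK} and critical
perforations~\cite{CCZ}. We know of no earlier description of all the limits
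with a complex coefficient, or of their dependence on that coefficient.

In this article we first show that every sequence of walls of bounded length
has a subsequence whose limit is governed by the condition
\begin{equation}\label{EqIntro}
 \frac{\del u}{\del n}+(\alpha u-h)\Big(\lambda+\int_{[0,\infty[}
 \frac{\ell(\cdot,dr)}{1+r\alpha}\Big)=0 .
\end{equation}
The positive measure $\ell$ is the same for all frequencies, materials and
sources (Theorem~\ref{ThComp}). Conversely, every $\ell$ is obtained from
polygonal walls, and its mass is exactly the additional length needed
(Theorem~\ref{ThApprox}). Hence the relaxed design problem has a minimizer and
the same infimum as the original one, on any band of frequencies
(Theorem~\ref{ThMain}). The result of~\cite{MNOR} corresponds to measures
carried by $\{r=0\}$. Finally, Theorem~\ref{ThNon} shows that the infimum on
$U_{ad}$ need not be attained, that without the cone condition the values $r>0$
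are needed, and that existence fails if the length is not controlled.

Our setting has limits. It is planar, and the wall is a single arc. We take $h$
continuous, where \cite{MNOR} takes $h\in H^1$, and we take the Dirichlet datum
bounded. The exact relaxation is proved for an upper bound on the area. For a
prescribed area and sources away from the wall, we prove that the infimum is
realized by a limit of the form~\eqref{EqIntro}, but we do not determine which
limits are then admissible.

We construct $\ell$ as a localized spectral measure. This borrows the spectral
representation of effective parameters from Golden and Papanicolaou~\cite{GP},
and the commutation argument behind $H$-measures from Tartar~\cite{T}. The
approximating walls are of the room-and-passage type used in~\cite{CK}. The
counterexamples reduce the energy to a distance from a target, and then follow
the classical idea of Murat~\cite{Mu}.

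The paper is arranged as follows. Section~\ref{SecModel} defines generalized
walls and proves well-posedness with uniform bounds. Section~\ref{SecShape}
treats the design problem. Appendix~\ref{AppA} recalls facts on conformal maps
and traces, and Appendix~\ref{AppB} constructs the approximating walls.

\section{The model: generalized walls and their properties}\label{SecModel}

We identify $\R^2$ with $\C$. Let the room $R\subset\{x_1<0\}$ and the design
region $G\subset\{x_1>0\}$ be bounded simply connected Lipschitz domains with
$\overline R\cap\overline G=\overline\Sigma$, where $\Sigma=\{0\}\times\,]0,1[$.
Put $D=R\cup\Sigma\cup G$. The fixed boundary
$\Gamma_0=\del R\setminus\overline\Sigma$ consists of a closed arc $\Gamma_D$
of positive length and of $\Gamma_N=\Gamma_0\setminus\Gamma_D$.

A \emph{wall} is a simply connected Lipschitz domain $\Omega$ with
$R\subset\Omega\subset D$. Its absorbing part is the arc
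$\Gamma=\del\Omega\setminus\Gamma_0\subset\overline G$. No bound is placed on
the Lipschitz constant. We write $|\Gamma|$ for length and $|\Omega|$ for area.
The \emph{data} are
\[
 \omega>0,\quad \alpha,h\in C(\overline G)\ \text{ with }\ \re\alpha>0>\im\alpha,
 \quad f\in L_2(D),\quad g\in H^{1/2}(\Gamma_D)\cap L_\infty(\Gamma_D).
\]
We extend $\alpha$ and $h$ continuously to $\overline D$, keeping the signs.
Let $\tilde g\in H^1(D)$ be a lifting of $g$, bounded and linear in $g$, that
vanishes near $\overline G$. As in~\cite{MNOR}, the state solves
\[
 \Delta u+\omega^2u=f\ \text{in }\Omega,\quad u=g\ \text{on }\Gamma_D,\quad
 \del_nu=0\ \text{on }\Gamma_N,\quad \del_nu+\alpha u=h\ \text{on }\Gamma,
\]
and its energy, for given $A,B,C\ge0$, is
$J(\Omega)=A\int_\Omega|u|^2+B\int_\Omega|\nabla u|^2+C\int_\Gamma|u|^2d\lambda$.

Limits of walls may have cracks, so we describe their boundaries on the unit
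circle $\T=\del\D$. Fix $x_0\in R$. For a simply connected domain $\Omega$ with
$R\subset\Omega\subset D$, let $\phi:\D\to\Omega$ be the Riemann map with
$\phi(0)=x_0$ and $\phi'(0)>0$. We call $\Omega$ \emph{rectifiable} if $\phi'$
belongs to the Hardy space $\mathcal H^1$. In that case we put
\[
 \lambda=|\phi'|\,|d\zeta|\ \text{ on }\T,\qquad T_0=\phi^{-1}(\Gamma_0),\qquad
 T=\T\setminus\overline{T_0}.
\]
The sets $T_0$ and $T$ are open arcs. On $\T$, the letters $\alpha$, $h$ and
$u$ stand for $\alpha\circ\phi$, $h\circ\phi$ and the quasi-continuous trace of
$u\circ\phi$. A measure on $\T$ is \emph{diffuse} if it vanishes on sets of
capacity zero (see Appendix~\ref{AppA}).

\begin{definition}
A \emph{generalized wall} is a pair $W=(\Omega,\ell)$, where $\Omega$ is
rectifiable and $\ell$ is a finite positive measure on $T\times[0,\infty[$
whose first marginal is diffuse. We put $\Lambda=\lambda|_T\otimes\delta_0+\ell$.
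The \emph{length} $\Len(W)$ is the total mass of $\Lambda$.
\end{definition}

Let $r$ denote the second variable. Let $\mathcal V(W)$ be the space of
$u\in H^1(\Omega)$ with
\[
 \|u\|_W^2=\int_\Omega|\nabla u|^2+\int\frac{|u|^2}{1+r}\,d\Lambda<\infty,
\]
and let $\mathcal V_0(W)$ consist of its elements that vanish on $\Gamma_D$. A
\emph{state} of $W$ is a function $u\in\tilde g+\mathcal V_0(W)$ such that
\begin{equation}\label{EqState}
 \int_\Omega\big(\nabla u\cdot\nabla\bar v-\omega^2u\bar v+f\bar v\big)
 +\int\frac{\alpha u-h}{1+r\alpha}\,\bar v\,d\Lambda=0
 \qquad\forall v\in\mathcal V_0(W).
\end{equation}
We set
\begin{equation}\label{EqHat}
 \hat u=\frac{u+rh}{1+r\alpha},\quad q=\alpha\hat u-h=\frac{\alpha u-h}{1+r\alpha},
 \quad\text{so that}\quad q\bar u=\alpha|\hat u|^2-h\overline{\hat u}+r|q|^2,
\end{equation}
and we define
\[
 J(W)=A\int_\Omega|u|^2+B\Big(\int_\Omega|\nabla u|^2+\int r|q|^2d\Lambda\Big)
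 +C\int|\hat u|^2d\Lambda .
\]

\begin{remark}
For a wall $\Omega$ and $\ell=0$ these are the usual state and energy. The
choice $\ell=(\mu^*-\lambda)\otimes\delta_0$ gives the relaxed problem
of~\cite{MNOR}. In general, $\ell(d\zeta,dr)$ is absorbing length reached
through necks of acoustic mass $r$. The pressure behind the necks is $\hat u$,
and $r|q|^2$ is the energy in the necks.
\end{remark}

\begin{theorem}\label{ThWP}
Every generalized wall has a unique state. If $\Len(W)\le M$, then
\[
 \|u\|_W+\|u\|_{L_\infty}\le c\,\big(\|f\|_{L_2}+\|g\|_{H^{1/2}}
 +\|g\|_{L_\infty}+\|h\|_{L_\infty}\big).
\]
Besides the fixed geometry, $c$ depends only on $M$, on an upper bound for
$\omega$, and on a compact subset of $\{\re z>0>\im z\}$ containing the values
of $\alpha$.
\end{theorem}

\begin{proof}
Uniformly in $r\ge0$ we have
\[
 |1+r\alpha|\asymp1+r,\qquad \re\frac\alpha{1+r\alpha}\asymp\frac1{1+r},\qquad
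 -\im\frac\alpha{1+r\alpha}\asymp\frac1{(1+r)^2}.
\]
Let $\mathfrak a$ be the sesquilinear part of~\eqref{EqState}. By
Lemma~\ref{LemBV}, $\mathcal V_0(W)$ is a Hilbert space embedded in
$L_4(\Omega)$, hence compactly in $L_2(\Omega)$. Moreover
$\|w\|_W^2\le c\,(\re\mathfrak a(w,w)+\omega^2\|w\|_{L_2}^2)$. By the Fredholm
alternative, existence, uniqueness and the bound on $\|u\|_W$ follow from the
uniform estimate
\[
 \|w\|_{L_2}\le c\,\|\mathfrak a(w,\cdot)\|_{\mathcal V_0(W)'}
 \qquad\text{for }w\in\mathcal V_0(W).
\]

Suppose that this estimate fails. Then there are $W_n$, $\alpha_n$,
$\omega_n\to\omega$ and $w_n$ with $\|w_n\|_{L_2}=1$ and
$\|\mathfrak a_n(w_n,\cdot)\|\to0$. The norms $\|w_n\|_{W_n}$ are bounded. The
imaginary part of $\mathfrak a_n(w_n,w_n)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{EqFlux}
 \int\frac{|w_n|}{1+r}\,d\Lambda_n\le
 M^{1/2}\Big(\int\frac{|w_n|^2}{(1+r)^2}\,d\Lambda_n\Big)^{1/2}\to0 .
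\end{equation}
By Lemma~\ref{LemBV}, the extensions of $w_n$ by zero are bounded in
$BV\cap L_4$. A subsequence therefore converges in $L_2(\R^2)$ to some $w\ne0$.
By~\eqref{EqBV} and~\eqref{EqFlux}, on $O=\R^2\setminus\overline{\Gamma_0}$ the
gradient of $w$ is the weak limit of $1_{\Omega_n}\nabla w_n$. Testing with
functions in $C_c^\infty(O)$ and using~\eqref{EqFlux} again gives
$\Delta w+\omega^2w=0$ in $O$. Since $O$ is connected and $w=0$ outside $D$,
analyticity gives $w=0$, a contradiction.

For the $L_\infty$ bound, let $N=\|\omega^2u-f\|_{L_2(\Omega)}$, $w=(|u|-t)_+$
and $E_t=\{|u|>t\}$. If $t\ge\|g\|_{L_\infty}+c\|h\|_{L_\infty}$, the real part
of~\eqref{EqState} with $v=wu/|u|$ gives
\[
 \|\nabla w\|_{L_2}^2+t\int_Tw\,d\lambda\le cN\|w\|_{L_2}.
\]
Inserting this in the first inequality of~\eqref{EqSob}, we get
\[
 \|w\|_{L_2}\le c|E_t|^{1/2}(N\|w\|_{L_2})^{1/2}+cNt^{-1}\|w\|_{L_2}.
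\]
If also $t\ge2cN$, then $\|w\|_{L_2}\le c'N|E_t|$. Thus
$(t'-t)|E_{t'}|^{1/2}\le c'N|E_t|$ for $t'>t$, and Stampacchia's iteration lemma
finishes the proof.
\end{proof}

We say that the states $u_n$ of $W_n$ \emph{converge} to a function $u$ on
$\Omega$ if each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$,
and $u_n\wto u$ in $H^1(R)$ and in $H^1_{loc}(\Omega)$. Since $\alpha$ is not
real, this often implies the convergence of the energies. Below, $\phi_\#$
denotes the image of a measure under $(\zeta,r)\mapsto\phi(\zeta)$.

\begin{lemma}\label{LemEn}
Let $\Len(W_n)$ be bounded and let the states of $W_n$ converge to the state of
$W$. Then $J(W_n)\to J(W)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|\Omega_n\setminus\Omega|\to0$ and
$\phi_{n\#}\Lambda_n\wto\phi_\#\Lambda$;
\item[(b)] $h=0$ and $\int_{\Omega_n\setminus\Omega}|u_n|^2\to0$.
\end{enumerate}
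\end{lemma}

\begin{proof}
By Theorem~\ref{ThWP}, $1_{\Omega_n}u_n\to1_\Omega u$ in $L_2(D)$. Put
\[
 e=1_\Omega|\nabla u|^2dx+\phi_\#(r|q|^2\Lambda),\qquad
 m=\phi_\#(|\hat u|^2\Lambda),\qquad \xi=\phi_\#(\hat u\Lambda),
\]
and define $e_n,m_n,\xi_n$ likewise. Their masses are bounded. In case (a),
testing~\eqref{EqState} with $C^1$ functions shows that
$\phi_{n\#}(q_n\Lambda_n)\wto\phi_\#(q\Lambda)$, so $\xi_n\wto\xi$. In both
cases, then, $h\bar\xi_n\wto h\bar\xi$. For real $\vartheta\in C^1(\R^2)$, the
test function $\vartheta(u-\tilde g)$ and~\eqref{EqHat} give
\begin{align*}
 \int\vartheta\,d(e+\alpha m)={}&\int\vartheta h\,d\bar\xi
 +\int_\Omega\bar u\,\big(\vartheta(\omega^2u-f)-\nabla u\cdot\nabla\vartheta\big)\\
 &+\int_R\big(\nabla u\cdot\nabla(\vartheta\bar{\tilde g})
 -(\omega^2u-f)\vartheta\bar{\tilde g}\big).
\end{align*}
The same identity holds for $W_n$, and its right-hand side converges. Hence
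$e_n+\alpha m_n\wto e+\alpha m$. Imaginary parts give $m_n\wto m$, and then
$e_n\wto e$.
\end{proof}

\section{Shape design problem}\label{SecShape}

Let $\nu$ be a finite positive measure on a compact interval of positive
frequencies. Let $\alpha,f,g,h$ and $A,B,C$ depend continuously on $\omega$. We
minimize
\[
 \mathcal J(W)=\int J_\omega(W)\,d\nu(\omega).
\]
A Dirac mass $\nu$ gives the problem of~\cite{MNOR}. For $1<M\le\infty$ and
$V>|R|$, the admissible classes are
\begin{align*}
 U(M,V)&=\{\text{walls }\Omega:\ |\Gamma|\le M,\ |\Omega|\le V\},\\
 U^*(M,V)&=\{\text{generalized walls }W:\ \Len(W)\le M,\ |\Omega|\le V\}.
\end{align*}
We begin with compactness.

\begin{theorem}\label{ThComp}
Let $(\Omega_n)$ be walls of bounded length. There are a subsequence and a
generalized wall $W=(\Omega,\ell)$ with $|\Omega|\le\liminf|\Omega_n|$ and
$\Len(W)\le\liminf|\Gamma_n|$ such that, for all data:
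\begin{enumerate}
\item[(i)] the states of $\Omega_n$ converge to the state of $W$;
\item[(ii)] $J(W)\le\liminf J(\Omega_n)$;
\item[(iii)] $J(\Omega_n)\to J(W)$ if $h=0$ and $f=0$ in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Point 1: the domain.} We have
$\phi_n'(0)\ge\operatorname{dist}(x_0,\del R)$. Along a subsequence, $\phi_n$
therefore converges locally uniformly to a conformal map $\phi$. By the kernel
theorem, $\Omega=\phi(\D)$ lies between $R$ and $D$, and
$|\Omega|\le\liminf|\Omega_n|$. The functions $s_n=\sqrt{\phi_n'}$ are bounded
in $\mathcal H^2$, so they converge weakly in $L_2(\T)$ to $s=\sqrt{\phi'}$.
Thus $\Omega$ is rectifiable, and we may assume that
$\lambda_n\wto\rho\ge\lambda$ on $\T$.

Let $P$ be the countable set of atoms of $\rho$, and let $P_\eps$ be the finite
set of atoms of mass at least $\eps$. Each point of $\T\setminus P_\eps$ is
interior to a closed arc of $\rho$-measure less than $\eps$. On this arc,
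$\phi_n-\phi$ has oscillation at most $2\eps$ for large $n$, and its mean tends
to zero. By the Poisson formula,
\begin{equation}\label{EqUnif}
 \limsup_n\ \sup_E|\phi_n-\phi|\le3\eps\qquad\text{for every compact }
 E\subset\overline\D\setminus P_\eps .
\end{equation}
In particular $\phi_n\to\phi$ a.e.\ on $\T$. Since $\phi(\zeta)$ is an endpoint
of $\Sigma$ only on a null set, $1_{T_{0,n}}\to1_{T_0}$ a.e. So the arcs
$T_{0,n}$ converge to $T_0$. Compact subsets of $T$ lie in $T_n$ for large $n$,
and $\rho(T)\le\liminf|\Gamma_n|$.

\medskip\noindent
\textbf{Point 2: the measure.} Let $H_n=L_2(\T,\lambda_n)$, with scalar product
$(\cdot,\cdot)_n$. For $k\in\N^*$ put
$b_k(w,\psi)=\int_\D(\nabla w\cdot\nabla\bar\psi+kw\bar\psi)$. For
$\theta\in H_n$ define $\mathcal K\theta\in H^1(\D)$ by
\[
 b_k(\mathcal K\theta,\psi)=(\theta,\psi)_n\qquad\forall\psi\in H^1(\D),
\]
and let $K\theta$ be its trace. Since $\Omega_n$ is Lipschitz, $K=K_{n,k}$ is a
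bounded nonnegative self-adjoint operator on $H_n$. We claim that
\begin{equation}\label{EqComm}
 \lim_{k\to\infty}\ \sup_n\|\chi F(K)-F(K)\chi\|=0\qquad
 \text{for }\chi\in C(\T),\ F\in C([0,\infty]).
\end{equation}
Let $S=K(1+K)^{-1}$. Then $S\theta$ is the trace of the solution $w$ of
$b_k(w,\cdot)+(w,\cdot)_n=(\theta,\cdot)_n$, and $b_k(w,w)\le\|\theta\|_n^2$.
For two such pairs $(\theta,w)$, $(\theta',w')$ and a real
$\chi\in C^1(\overline\D)$,
\[
 ((S\chi-\chi S)\theta,\theta')_n=b_k(w,\chi w')-b_k(\chi w,w')
 =\int_\D\nabla\chi\cdot(\bar w'\nabla w-w\nabla\bar w').
\]
Hence $\|S\chi-\chi S\|\le2k^{-1/2}\|\nabla\chi\|_{L_\infty}$. As $F(K)$ is a
continuous function of $S$, polynomial approximation gives~\eqref{EqComm}.

By a diagonal argument, we choose subsequences of $n$ and of $k$ along which
the limit $\lim_k\lim_n(\chi F(K)1,1)_n$ exists for all $\chi$ and $F$.
By~\eqref{EqComm}, applied to $\sqrt F$, it is nonnegative when $\chi,F\ge0$.
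A positive bilinear form of this kind is given by a positive measure on the
product space \cite[Ch.~2, \S1]{BCR}. We obtain a measure $\Lambda^*$ on
$\T\times[0,\infty]$, with first marginal $\rho$, such that
\[
 \lim_k\lim_n\,(\chi F(K)1,1)_n=\int\chi(\zeta)F(r)\,d\Lambda^* .
\]
For a finite sum $\Theta=\sum\chi_i\otimes F_i$, put
$\Theta_{n,k}=\sum\chi_iF_i(K)1$. By~\eqref{EqComm},
\begin{equation}\label{EqIso}
 \lim_k\lim_n\|\Theta_{n,k}\|_n^2=\int|\Theta|^2d\Lambda^* .
\end{equation}

We next introduce correctors. Let $F=\Phi/(1+r)$ with $\Phi\in C([0,\infty])$
real, and put
\[
 \theta=F(K)1,\qquad \psi=\mathcal K\theta .
\]
These are real functions depending on $n$ and $k$. The trace $(rF)(K)1$ of
$\psi$ is bounded in $H_n$, and $b_k(\psi,\psi)=(K\theta,\theta)_n$ is bounded,
uniformly in $n$ and $k$. As $n\to\infty$, we have $\theta\lambda_n\wto\xi_k$
and $\psi\wto\psi_k$ in $H^1(\D)$, where
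\begin{equation}\label{EqPsi}
 b_k(w,\psi_k)=\int w\,d\xi_k\qquad\text{for }w\in C^1(\overline\D).
\end{equation}
So $\xi_k$ is diffuse, and \eqref{EqPsi} extends to all bounded $w\in H^1(\D)$.
Since $\|\psi_k\|_{L_2}\le ck^{-1/2}$, we have $\psi_k\wto0$ in $H^1(\D)$. By
the Cauchy--Schwarz inequality, the densities $d\xi_k/d\rho$ are bounded in
$L_2(\rho)$. Therefore
\begin{equation}\label{EqBorel}
 \int w\,d\xi_k\to\int wF\,d\Lambda^*\qquad
 \text{for every bounded Borel function $w$ on }\T .
\end{equation}
The choice $\Phi=1$ shows that the first marginal of $\Lambda^*|_{\{r<\infty\}}$
is diffuse.

Now take $F=(1+tr)^{-1}$ with $t>0$. Then $\theta=1-t\psi$ on $\T$, so
$\theta\to1-t\psi_k$ in $L_2(\T)$. The products $\theta s_n$ are bounded in
$L_2(\T)$, so they converge weakly to $(1-t\psi_k)s$. For continuous
$\chi\ge0$, \eqref{EqIso}, weak lower semicontinuity and Fatou's lemma give
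\[
 \int\frac{\chi\,d\Lambda^*}{(1+tr)^2}=\lim_k\lim_n\int\chi\theta^2d\lambda_n
 \ge\liminf_k\int\chi(1-t\psi_k)^2d\lambda\ge\int\chi\,d\lambda .
\]
Letting $t\to\infty$ we obtain $\Lambda^*\ge\lambda\otimes\delta_0$. Let
$\Lambda$ be the restriction of $\Lambda^*$ to $T\times[0,\infty[$, and let
$\ell=\Lambda-\lambda|_T\otimes\delta_0$. Then $W=(\Omega,\ell)$ is a
generalized wall with $\Len(W)\le\rho(T)$. No data have been used so far.

\medskip\noindent
\textbf{Point 3: the limit equation.} Fix the data. Since the state of $W$ is
unique, we may extract further subsequences freely. By Theorem~\ref{ThWP}, the
functions $v_n=u_n\circ\phi_n$ are bounded in $H^1(\D)\cap L_\infty$. We may
assume that $v_n\wto v$. Then $u_n$ converges to $u=v\circ\phi^{-1}$.
By~\eqref{EqIso} and the Riesz theorem, we may also assume that there is
$\hat v\in L_2(\Lambda^*)$ with
\[
 \lim_k\lim_n\,(v_n,\Theta_{n,k})_n=\int\hat v\,\overline\Theta\,d\Lambda^*
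 \qquad\text{for all }\Theta .
\]
Put $\hat q=\alpha\hat v-h$ and
\[
 q_n=(\alpha\circ\phi_n)v_n-h\circ\phi_n,\quad
 Z_n=|\phi_n'|^2(\omega^2u_n-f)\circ\phi_n,\quad Z=|\phi'|^2(\omega^2u-f)\circ\phi .
\]
Let $\mathcal C$ be the set of real $\chi\in C^1(\overline\D)$ that vanish near
$\overline{T_0}$. For $\chi\in\mathcal C$, $w\in H^1(\D)$ and large $n$, the
state equation reads
\begin{equation}\label{EqDisc}
 \int_\D\nabla v_n\cdot\nabla(\chi\bar w)+(q_n,\chi w)_n=\int_\D Z_n\chi\bar w .
\end{equation}

We write $X(\chi)\approx Y(\chi)$ if there is a function $\eta$ with
$\eta(0+)=0$ such that
\[
 |X(\chi)-Y(\chi)|\le\eta(\eps)\|\chi\|_{L_\infty}
 \quad\text{for all $\chi\in\mathcal C$ that vanish near }P_\eps .
\]
If $X-Y$ is a measure, this implies that it vanishes on $T\setminus P$. When we
pass to the limit in~\eqref{EqDisc} with $w=w_n$, two replacements produce only
errors of this kind. We assume that $w_n\wto w$ in $H^1(\D)$ and that $w_n$ is
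bounded in $H_n$.
\begin{itemize}
\item By~\eqref{EqUnif}, $\alpha\circ\phi_n$ and $h\circ\phi_n$ may be replaced
by $\alpha\circ\phi$ and $h\circ\phi$.
\item $\int Z_n\chi\bar w_n$ may be replaced by $\int Z\chi\bar w$. Indeed, the
integrals over $\{|\zeta|\le t\}$ converge. For $t$ close to $1$ and large $n$,
\eqref{EqUnif} shows that $\phi_n$ maps
$\operatorname{supp}\chi\cap\{|\zeta|>t\}$ into the $4\eps$-neighborhood $N_\eps$
of $\del\Omega$. By~\eqref{EqSob}, $w_n\circ\phi_n^{-1}$ is bounded in
$L_4(\Omega_n)$. So the remaining part is at most
$c|N_\eps|^{1/4}\|\chi\|_{L_\infty}$, and $|N_\eps|\to|\del\Omega|=0$.
\end{itemize}
For the correctors, these errors are uniform in $k$.

Take $w=\psi$ in~\eqref{EqDisc} and use $(\chi v_n,\theta)_n=b_k(\chi v_n,\psi)$.
This gives
\[
 (v_n,\chi\theta)_n+(q_n,\chi\psi)_n
 =k\int_\D\chi v_n\psi+\int_\D(v_n\nabla\psi-\psi\nabla v_n)\cdot\nabla\chi
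 +\int_\D Z_n\chi\psi .
\]
As $n\to\infty$, by~\eqref{EqPsi}, the sum of the first two terms on the right
tends to
\[
 \int\chi v\,d\xi_k-\int_\D\nabla v\cdot\nabla(\chi\psi_k).
\]
As $k\to\infty$, this tends to $\int\chi vF\,d\Lambda^*$ by~\eqref{EqBorel}.
Also $\int Z\chi\psi_k\to0$, because $\psi_k\circ\phi^{-1}\wto0$ in
$L_4(\Omega)$. Consequently
\[
 \int\chi\,\Phi\,\Big(\frac{\hat v-v}{1+r}+\frac r{1+r}\,\hat q\Big)d\Lambda^*
 \approx0 .
\]
Since $\Phi$ is arbitrary, the bracket vanishes $\Lambda^*$-a.e.\ over
$T\setminus P$. With the notation~\eqref{EqHat}, this says that over
$T\setminus P$
\begin{equation}\label{EqTwo}
 \hat v=\hat u\ \text{ and }\ \hat q=q\quad\text{on }\{r<\infty\},\qquad
 \hat q=0\quad\text{on }\{r=\infty\}.
\end{equation}

Now take $w=1$ in~\eqref{EqDisc}. Since $\rho(P\setminus P_\eps)\to0$, we obtain
\[
 \int_\D\nabla v\cdot\nabla\chi+\int q\chi\,d\Lambda-\int_\D Z\chi\approx0 .
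\]
Because $\Lambda$ has a diffuse marginal, the left-hand side is continuous along
uniformly bounded sequences that converge in $H^1(\D)$. Finite sets have capacity
zero, so we may drop the condition near $P_\eps$ and then let $\eps\to0$. The
left-hand side therefore vanishes on $\mathcal C$. By density,
\eqref{EqState} holds for all bounded test functions that vanish near
$\overline{T_0}$.

A test function that vanishes near $\overline T$ is supported in a compact
subset of $\Omega\cup\Gamma_0$. It is then a test function for $\Omega_n$ when
$n$ is large, and the passage to the limit is immediate. Truncation, a cutoff at
the two endpoints of $T$ and a partition of unity reduce any test function to
these two types. This proves (i).

\medskip\noindent
\textbf{Point 4: lower semicontinuity.} We may assume that
$|v_n|^2\lambda_n\wto m$ and $|\nabla v_n|^2dx\wto|\nabla v|^2dx+e$ on
$\overline\D$, with $e\ge0$. Take $w=v_n$ in~\eqref{EqDisc}, pass to the limit,
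and subtract the limit equation tested with $\chi v$. We find
\[
 \int\chi\,d(e+\alpha m)\approx\int\chi h\overline{\hat v}\,d\Lambda^*
 +\int\chi q\bar v\,d\Lambda .
\]
By~\eqref{EqHat} and~\eqref{EqTwo}, on $T\setminus P$ the measure $e+\alpha m$
is the first marginal of $\alpha|\hat v|^2\Lambda^*+r|q|^2\Lambda$. Since
$\alpha$ is not real, the two terms can be separated. Thus
$m(T)\ge\int|\hat u|^2d\Lambda$ and $e(T)\ge\int r|q|^2d\Lambda$, which gives (ii).

\medskip\noindent
\textbf{Point 5: sources in the room.} Let $h=0$ and $f=0$ in $G$. By
Lemma~\ref{LemBV}, we may assume that $1_{\Omega_n}u_n\to U$ in $L_2(D)$. Let
$u_n^*$ be the state of $\Omega_n$ for the source
$f^*=1_{D\setminus\Omega}\overline U$ and $g=h=0$. Since $f^*=0$ in $\Omega$,
(i) gives $u_n^*\wto0$ in $H^1(R)$. Testing the two equations with
$\overline{u_n^*}$ and $\overline{u_n-\tilde g}$ gives
\[
 \int_{\Omega_n}f^*u_n=\int_R\big(\nabla\tilde g\cdot\nabla u_n^*
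 -\omega^2\tilde gu_n^*+fu_n^*\big)\to0 .
\]
So $U=0$ outside $\Omega$, and (iii) follows from Lemma~\ref{LemEn}(b).
\end{proof}

The converse of Theorem~\ref{ThComp} is proved in Appendix~\ref{AppB}.

\begin{theorem}\label{ThApprox}
For every $W=(\Omega,\ell)\in U^*(M,V)$ there are walls $\Omega_n\in U(M,V)$
with polygonal $\Gamma_n$ such that
\[
 |\Gamma_n|\to\Len(W),\qquad|\Omega_n|\to|\Omega|,\qquad
 \mathcal J(\Omega_n)\to\mathcal J(W),
\]
and $1_{\Omega_n}u_n\to1_\Omega u$ in $L_2(\nu;L_2(D))$.
\end{theorem}

We can now solve the design problem.

\begin{theorem}\label{ThMain}
\begin{enumerate}
\item Let $1<M\le\infty$, $V>|R|$ and $\kappa\ge0$, with $\kappa>0$ if
$M=\infty$. Then
\[
 \inf_{\Omega\in U(M,V)}\big(\mathcal J(\Omega)+\kappa|\Gamma|\big)
 =\min_{W\in U^*(M,V)}\big(\mathcal J(W)+\kappa\Len(W)\big).
\]
The minimum is attained by every limit, in the sense of Theorem~\ref{ThComp},
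of a minimizing sequence.
\item Let $\mathcal U$ be any nonempty family of walls of length at most
$M<\infty$, for instance those of a prescribed area. There is a generalized wall
$W$, a limit of walls of $\mathcal U$, with $\Len(W)\le M$ and
$\mathcal J(W)\le\inf_{\mathcal U}\mathcal J$. Equality holds if, at all
frequencies, $h=0$ and $f=0$ in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases a minimizing sequence has bounded length. Let $W$ be a limit given
by Theorem~\ref{ThComp}. It is the same for all $\omega$. So (ii) and Fatou's
lemma give $\mathcal J(W)\le\liminf\mathcal J(\Omega_n)$. Under the last
assumption of the theorem, (iii), Theorem~\ref{ThWP} and dominated convergence
give equality. This proves the second statement. For the first,
$W\in U^*(M,V)$ and its cost is at most the infimum on the left. By
Theorem~\ref{ThApprox}, no element of $U^*(M,V)$ has a smaller cost than this
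infimum.
\end{proof}

It remains to show that the relaxation is necessary. We use the rectangular
duct and a single frequency.

\begin{theorem}\label{ThNon}
Let $R=\,]-L,0[\,\times\,]0,1[$, $G=\,]0,d[\,\times\,]0,1[$ and
$\Gamma_D=\{-L\}\times[0,1]$. Fix any $\omega>0$, any constant $\alpha$, any
$A,B,C\ge0$ with $A+B>0$, and $g=h=0$. In each case below there is a source $f$,
smooth in $\overline R$ and zero in $G$, with the stated property.
\begin{enumerate}
\item[(a)] Let $|R|<V<|D|$. For all small $\eps$ and all large $\hat c$ and $M$,
the energy $J$ has no minimizer in the class $U_{ad}$ of~\cite{MNOR} with area
$V$ and length at most $M$.
\item[(b)] Let $I\subset\Sigma$ be a closed segment, $p,r_0>0$, $M\ge1+p|I|$ and
$V>|R|$. Then $(R,p\lambda|_I\otimes\delta_{r_0})$ minimizes $J$ on $U^*(M,V)$,
and no minimizer has $\ell$ carried by $\{r=0\}$.
\item[(c)] The infimum of $J$ over all walls is attained by no generalized wall.
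\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Point 1: the energy as a distance.} Let $u$ be the state of a
generalized wall, or of any Lipschitz domain between $R$ and $D$. This covers all
of $U_{ad}$. Testing the equation with $u$ gives
\[
 \Big(\int_\Omega|\nabla u|^2+\int r|q|^2d\Lambda\Big)+\alpha\int|\hat u|^2d\Lambda
 =\omega^2\int_\Omega|u|^2-\int_Rf\bar u .
\]
As $\alpha$ is not real, this determines both terms on the left. Hence there is
$\gamma\in\C$, independent of the wall and of $f$, such that
\[
 J=A'\Big(\int_\Omega|u|^2+2\re\Big(\gamma\int_Rf\bar u\Big)\Big),\qquad
 A'=A+B\omega^2>0 .
\]
Let $I\subset\Sigma$ be a closed segment, and let $a_0,a_1$ be smooth functions
of $x_2$ supported in its interior. Put $\mathcal P=\Delta+\omega^2$ and
\[
 c_0=-\gamma a_0,\quad c_1=-\gamma a_1,\quad c_2=a_0-c_0''-\omega^2c_0,\quad
 c_3=a_1-c_1''-\omega^2c_1 .
\]
Let $\beta(x_1)$ be a smooth cutoff equal to $1$ near $0$ and to $0$ near $-L$.
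In $R$ define
\[
 w=\beta(x_1)\sum_{j=0}^3c_j(x_2)\frac{x_1^j}{j!},\qquad u^*=\mathcal Pw,\qquad
 f=\mathcal Pu^*,
\]
and extend $u^*$ and $f$ by zero. On $\Sigma$, seen from $R$, we have $u^*=a_0$
and $\del_1u^*=a_1$. So $w+\gamma u^*\in H_0^2(R)$. Since $\mathcal P(u-u^*)=0$
in $R$, the function $u-u^*$ is orthogonal in $L_2(R)$ to
$\mathcal P(w+\gamma u^*)=u^*+\gamma f$. Expanding the square gives
\begin{equation}\label{EqTrack}
 J=J^*+A'\int_\Omega|u-u^*|^2,
\end{equation}
where $J^*$ does not depend on the wall.

Suppose that $J=J^*$, so that $u=u^*$ in $\Omega$. Since $f$ is bounded,
$u\in C^1(\Omega)$. Hence the set $I'\subset I$ where $(a_0,a_1)\ne0$ does not
meet $\Omega$. A function $v\in C^1(\overline R)$ supported close to a compact
subset of $I'$, extended by zero, is then a test function. It gives
\begin{equation}\label{EqNec}
 \int_{I'}a_1\bar v\,d\lambda+\int\frac{\alpha a_0\bar v}{1+r\alpha}\,d\Lambda=0,
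\end{equation}
where the second integral is taken over the side of $I'$ that faces $R$.

\medskip\noindent
\textbf{Point 2: proof of (a).} Choose $I$ and a piecewise affine function
$\varphi:[0,1]\to[0,d[$ that vanishes on $I$ and at $0$ and $1$, with
$\int\varphi=V-|R|$. Take $a_0\not\equiv0$ and $a_1=-\sqrt2\,\alpha a_0$. For
$\Omega\in U_{ad}$, \eqref{EqNec} would give $a_1=-\alpha a_0$. So $J>J^*$ on
$U_{ad}$.

Let $\sigma_n\ge0$ be the sawtooth with $n$ equal teeth of slopes $\pm1$ on $I$,
extended by zero. Put $\varphi_n=(1-t_n)\varphi+\sigma_n$, where $t_n\to0$ is
chosen so that $\int\varphi_n=\int\varphi$. The domains
$\Omega_n=\{0<x_2<1,\ -L<x_1<\varphi_n(x_2)\}$ have area $V$ and are uniformly
Lipschitz. So they belong to $U_{ad}$ if $\eps$ is small and $\hat c,M$ are
large. Let $\Omega$ be the domain defined by $\varphi$.

By Theorem~\ref{ThWP}, a subsequence of the states converges to some $u$.
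Integrating $\del_1u_n$ along horizontal lines shows that
$u_n(\varphi_n(x_2),x_2)\to u(\varphi(x_2),x_2)$ in $L_2(0,1)$. The length
density $(1+\varphi_n'^2)^{1/2}$ equals $\sqrt2$ on $I$ and converges uniformly to
$(1+\varphi'^2)^{1/2}$ elsewhere. Thus $u$ is the state of
$(\Omega,(\sqrt2-1)\lambda|_I\otimes\delta_0)$, which is $u^*$.
By~\eqref{EqTrack}, $J(\Omega_n)\to J^*$.

\medskip\noindent
\textbf{Point 3: proof of (b).} Take $a_0\not\equiv0$ and
$a_1=-\alpha\big(1+p/(1+r_0\alpha)\big)a_0$. Then $u^*$ is the state of
$(R,p\lambda|_I\otimes\delta_{r_0})$, which is a minimizer by~\eqref{EqTrack}.
If a minimizer had $\ell$ carried by $\{r=0\}$, then \eqref{EqNec} would make
$1+p/(1+r_0\alpha)$ real, which it is not.

\medskip\noindent
\textbf{Point 4: proof of (c).} Take $a_0=0$ and $a_1\not\equiv0$.
By~\eqref{EqNec}, $J>J^*$ for every generalized wall. Let $u_p$ be the state of
$W_p=(R,p\lambda|_I\otimes\delta_0)$ and let $w_p=u_p-u^*$. Then
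$\mathfrak a_p(w_p,v)=-\int_Ia_1\bar v\,d\lambda$, and this functional has norm
$O(p^{-1/2})$ on $\mathcal V_0(W_p)$.

Suppose that $\|w_p\|_{L_2}$ stays away from zero along a sequence $p\to\infty$.
Then $w_p/\|w_p\|_{L_2}$ is bounded in $H^1(R)$ and, by taking imaginary parts,
its trace on $\Sigma$ tends to zero. A weak limit is a nonzero solution of
$\mathcal Pw=0$ with zero Cauchy data on $\Sigma\setminus I$, which is
impossible. Hence $J(W_p)\to J^*$. By Theorem~\ref{ThApprox}, $J^*$ is the
infimum over all walls.
\end{proof}

\section{Conclusion}

An optimal absorbing wall need not exist, even under a uniform cone condition.
With control of the length alone, an optimal generalized wall exists for any
band of frequencies, and polygonal walls approach its performance as closely as
desired. At small scales a connected planar wall of bounded length can do
nothing more than add absorbing length behind necks. We have not treated
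disconnected walls or higher dimensions, nor the exact relaxation under a
prescribed area.

\appendix
\section{Conformal maps, traces and a Sobolev inequality}\label{AppA}

We use the following classical facts on conformal maps~\cite{Du,Po}.
\begin{itemize}
\item If $\phi'\in\mathcal H^1$, then $\phi$ is continuous on $\overline\D$ and
absolutely continuous on $\T$, and it takes each value only on a null set of
$\T$. Moreover $\phi'\ne0$ a.e., and $\phi'(t\,\cdot)\to\phi'$ in $L_1(\T)$ as
$t\to1$, with nondecreasing norms.
\item A Jordan domain with rectifiable boundary has $\phi'\in\mathcal H^1$, and
$\phi_\#\lambda$ is its arc length.
\item The map $\phi$ sends an open arc homeomorphically onto the free boundary
arc $\Gamma_0$.
\item (Kernel theorem.) If $\phi_n\to\phi$ locally uniformly and $\phi$ is not
constant, then $\phi(\D)$ is the largest domain containing $x_0$ whose compact
subsets lie in $\Omega_n$ for large $n$. Conversely, $\phi_n\to\phi$ if
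$\Omega_n\subset\Omega$ and each compact subset of $\Omega$ lies in $\Omega_n$
for large $n$.
\end{itemize}

If $u\in H^1(\Omega)$, then $u\circ\phi\in H^1(\D)$, with the same Dirichlet
integral. The converse holds for bounded functions. We also use the following
facts on capacity; see~\cite[Ch.~3]{HP} for the background.
\begin{itemize}
\item Each $w\in H^1(\D)$ has a quasi-continuous trace, defined up to a set of
capacity zero. Convergence in $H^1(\D)$ implies convergence of a subsequence
outside such a set.
\item A bounded $w\in H^1(\D)$ is the $H^1$ limit of uniformly bounded functions
in $C^1(\overline\D)$. These may be chosen to vanish near a given finite set.
\item A complex measure $\sigma$ on $\T$ with
$|\int w\,d\sigma|\le c\|w\|_{H^1(\D)}$ on $C^1(\overline\D)$ is diffuse.
\end{itemize}
By Mazur's lemma and dominated convergence, it follows that for every finite
diffuse measure $\sigma$
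\begin{equation}\label{EqMazur}
 w_n\wto w\text{ in }H^1(\D),\quad\sup_n\|w_n\|_{L_\infty}<\infty
 \quad\Longrightarrow\quad\int w_n\,d\sigma\to\int w\,d\sigma .
\end{equation}
The next lemma is Maz'ya's inequality~\cite{Ma}, whose use for Robin problems is
due to Daners~\cite{Da}, written for our boundary values.

\begin{lemma}\label{LemBV}
Let $\Omega$ be rectifiable and let $w\in H^1(\Omega)$ have its trace in
$L_2(\T,\lambda)$. Then $1_\Omega w\in BV(\R^2)$ and
\begin{equation}\label{EqBV}
 |D(1_\Omega w)-1_\Omega\nabla w\,dx|\le\phi_\#(|w|\lambda).
\end{equation}
Moreover, with $c$ independent of $\Omega$,
\begin{equation}\label{EqSob}
 \|w\|_{L_2}\le c\Big(\int_\Omega|\nabla w|+\int_\T|w|\,d\lambda\Big),\qquad
 \|w\|_{L_4}^2\le c\Big(\int_\Omega|\nabla w|^2+\int_\T|w|^2d\lambda\Big).
\end{equation}
If $w=0$ on $\Gamma_D$, then $\T$ may be replaced by $T$ in~\eqref{EqSob}.
\end{lemma}

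\begin{proof}
If $w\circ\phi\in C^1(\overline\D)$, apply the divergence theorem in $\phi(t\D)$
and let $t\to1$. This gives~\eqref{EqBV}, which extends to bounded $w$ by
approximation and to general $w$ by truncation. The embedding
$BV(\R^2)\subset L_2$ \cite{AFP} gives the first inequality in~\eqref{EqSob}.
For the second, apply the first to $|w|^2$ with $w$ bounded, and absorb one
term using $\|w\|_{L_2}\le|D|^{1/4}\|w\|_{L_4}$. The last statement follows from
the trace and Poincar\'e inequalities in $R$.
\end{proof}

\section{Approximation of a generalized wall by polygons with cavities}\label{AppB}

\begin{proof}[Proof of Theorem~\ref{ThApprox}]
The constructions below do not depend on the data. At each step it is enough to
prove convergence for fixed $\omega$, since Theorem~\ref{ThWP} and dominated
convergence then allow integration in $\omega$.

\medskip\noindent
\textbf{Step 1: the domain.} We construct walls $\Omega_n\subset\Omega$ with
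polygonal $\Gamma_n$ such that $\phi_n'\to\phi'$ in $L_1(\T)$. If $\Omega=R$ we
take $\Omega_n=R$. Otherwise we also arrange that $|\Gamma_n|<\lambda(T)$ and
$|\Omega_n|<|\Omega|$.

The analytic curves $\phi(t\T)$ have length at most $\lambda(\T)$. So there are
simple polygonal domains $\Pi_n$, with no vertex on $\Sigma$, such that
\[
 \phi((1-1/n)\D)\subset\Pi_n\Subset\Omega,\qquad\Per(\Pi_n)\le\lambda(\T)+1/n .
\]
Let $\Omega_n'$ be $R\cup\Pi_n$ with its holes filled. It is a wall, and it lies
in $\Omega$ because $\Omega$ is simply connected. We have~\cite{AFP}
\[
 \Per(\Omega_n')\le\Per(R\cup\Pi_n)\le\Per(\Pi_n)+\Per(R)-\Per(R\cap\Pi_n),
\]
and $\liminf\Per(R\cap\Pi_n)\ge\Per(R)$ by lower semicontinuity. Hence
$\limsup|\Gamma_n'|\le\lambda(T)$.

To make the inequalities strict, let $b=\sup_\Omega x_1>0$. Take the component
of $\Omega_n'\cap\{x_1<b-2\delta\}$ that contains $R$, for a small $\delta$ such
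that the cutting line avoids the vertices. This replaces disjoint subarcs of
$\Gamma_n'$ by their chords. For large $n$ one of these subarcs reaches
$\{x_1>b-\delta\}$, so the length drops by at least some $c(\delta)>0$ that does
not depend on $n$. Letting $\delta=\delta_n\to0$ slowly defines $\Omega_n$.

Each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, so
$\phi_n\to\phi$ locally uniformly. Then $\sqrt{\phi_n'}\wto\sqrt{\phi'}$ in
$L_2(\T)$, and the bound on the lengths makes this convergence strong. Thus
$\phi_n'\to\phi'$ in $L_1(\T)$, and $\phi_n\to\phi$ uniformly on $\overline\D$.
Note that $\Gamma_n\subset D$, except for its endpoints.

\medskip\noindent
\textbf{Step 2: the measure.} Choose Borel maps
$\tau_n:[0,\infty[\,\to\,]0,\infty[$ with finitely many values and
$\tau_n(r)\to r$. Take the image of $\ell$ under
$(\zeta,r)\mapsto(\zeta,\tau_n(r))$, and convolve it in $\zeta$ with the Poisson
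kernel of radius $1-1/n$. Call the result $\ell_n$. Whenever $w_n\wto w$ in
$H^1(\D)$ and $(w_n)$ is bounded in $L_\infty$, we have
\begin{equation}\label{EqH}
 \int w_n\Theta\,d\ell_n\to\int w\Theta\,d\ell\qquad
 \forall\,\Theta\in C(\T\times[0,\infty]).
\end{equation}
Indeed, it suffices to take $\Theta=\chi\otimes F$ with $\chi$ smooth. The Poisson
means of $\chi w_n$ are traces of functions that are bounded in $L_\infty$ and
converge weakly in $H^1(\D)$ to the harmonic extension of $\chi w$. So
\eqref{EqMazur} applies, and $F\circ\tau_n\to F$ boundedly.

Since $T_{0,n}\to T_0$, the mass of $\ell_n$ over $T_{0,n}$ tends to zero. Also
$\ell_n$ is absolutely continuous with respect to $\lambda_n$ in the variable
$\zeta$. After a change that tends to zero in total variation, and so
preserves~\eqref{EqH}, we may assume that
\begin{equation}\label{EqStep}
 \ell_n=\sum_{i=1}^Np_i\,\lambda_n|_{I_i}\otimes\delta_{r_i},\qquad p_i,r_i>0 .
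\end{equation}
Here the $I_i$ are closed segments, possibly overlapping, in the interiors of the
edges of $\Gamma_n$. We may also assume that the mass of $\ell_n$ is at most
$1-1/n$ times that of $\ell$. Then $W_n=(\Omega_n,\ell_n)$ satisfies
\[
 \Len(W_n)<M,\qquad|\Omega_n|<V,\qquad\Len(W_n)\to\Len(W),\qquad
 |\Omega_n|\to|\Omega| .
\]

Let $u_n$ be the state of $W_n$. We may assume that $u_n\circ\phi_n\wto v$ in
$H^1(\D)$. For a test function $\chi\in\mathcal C$, all terms
of~\eqref{EqState} pass to the limit. For the part $\lambda_n$ this follows from
Step~1, and for the part $\ell_n$ from~\eqref{EqH}. For the volume terms we use
$|\Omega\setminus\Omega_n|\to0$ and $\Omega_n\subset\Omega$. As at the end of
Point~3 in the proof of Theorem~\ref{ThComp}, $v\circ\phi^{-1}$ is the state of
$W$. By Lemma~\ref{LemEn}(a), $J(W_n)\to J(W)$.

\medskip\noindent
\textbf{Step 3: necks and cavities.} By a diagonal argument it remains to
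approximate a fixed $W=(\Omega,\ell)$ with $\Gamma$ polygonal and $\ell$ of the
form~\eqref{EqStep}. The strict inequalities of Step~2 will preserve the
constraints.

On each edge let $s$ be the arc length and $t$ the outer normal coordinate.
Divide the edge into cells of length $\eps$, and each cell into $N$ equal slots.
Over the $i$-th slot of every cell contained in $I_i$, attach a neck
$\sigma\times[0,\eps^2]$, where $\sigma$ is an interval of length
$p_i\eps^3/r_i$. On top of the neck place a rectangular cavity $Q$ of perimeter
$p_i\eps$, narrower than the slot, whose proportions do not depend on $\eps$.
For small $\eps$ this gives a wall $\Omega_\eps\supset\Omega$. We have
$|\Omega_\eps\setminus\Omega|=O(\eps)$, and the length measure of $\Gamma_\eps$
converges weakly to $\phi_\#\Lambda$.

By Theorem~\ref{ThWP} the states $u_\eps$ are bounded in $L_\infty$ and in
energy. We may assume that $u_\eps\wto u$ in $H^1(\Omega)$. Let $v$ be Lipschitz
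on $\overline\Omega$ and zero on $\Gamma_D$. For each neck fix $y\in\sigma$ and
put $z=1/(1+r_i\alpha(y))$. Extend $v$ by
\[
 v(s,0)\big(1+(z-1)t\eps^{-2}\big)\ \text{ in the neck},\qquad
 z\,v(s,0)\ \text{ in }Q,
\]
and test the equation for $u_\eps$ with the conjugate of this extension.

The integrals over $\Omega$ and over $\Gamma$ minus the mouths converge to the
corresponding integrals for $u$. The added area and the total length of the
sides of the necks are $O(\eps)$. So in the added part only two terms remain:
the $t$-derivatives in the necks and the boundaries of the cavities. In the
first we may replace $v(s,0)$ by $v(y)$, with a total error
$O(\eps)\|\nabla u_\eps\|_{L_1}$. Let $u^-$ and $u^+$ be the means of $u_\eps$
on the bottom and the top of a neck. Since $z-1=-r_i\alpha(y)z$, this neck
contributes
\[
 v(y)(z-1)\frac{|\sigma|}{\eps^2}(u^+-u^-)=-p_i\eps\,z\,v(y)\,\alpha(y)(u^+-u^-).
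\]
If $u^Q$ is the mean of $u_\eps$ on $\del Q$, the cavity contributes
\[
 p_i\eps\,z\,v(y)\big(\alpha(y)u^Q-h(y)\big)+o(\eps),
\]
uniformly in the cell.

Let $u^c$ be the mean of $u_\eps$ on the cell, and let $Q'\subset\Omega$ be the
square below the cell. On a fixed rectangle, the mean of a function $w$ over a
boundary interval of small length $\delta$ differs from its mean over the
rectangle by at most $c|\log\delta|^{1/2}\|\nabla w\|_{L_2}$. By scaling,
\[
 |u^Q-u^+|+|u^--u^c|\le c\,|\log\eps|^{1/2}\|\nabla u_\eps\|_{L_2(Q\cup Q')} .
\]
After multiplication by $\eps$ and summation over the $O(1/\eps)$ cells, these
differences contribute $O((\eps|\log\eps|)^{1/2})$. The total contribution of
the necks and cavities is therefore
\[
 \sum p_i\eps\,z\,v(y)\big(\alpha(y)u^c-h(y)\big)+o(1)\ \longrightarrow\
 \sum_{i=1}^Np_i\int_{I_i}\frac{\alpha u-h}{1+r_i\alpha}\,v\,d\lambda .
\]
Such functions $v$ are dense in $\mathcal V_0(W)$, so $u$ is the state of $W$.
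Lemma~\ref{LemEn}(a) gives $J(\Omega_\eps)\to J(W)$. In Steps~2 and~3 the states,
extended by zero, converge in $L_2(D)$, as noted in the proof of that lemma.
\end{proof}

\end{document}
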